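\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Clique}{\textsc{Clique}}
\newcommand{\ands}{\mathrm{and}}
\newcommand{\ors}{\mathrm{or}}
\newcommand{\round}{\mathrm{round}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cY}{\mathcal{Y}}

\title{Logarithmic Savings for Monotone Circuits for Clique Detection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Exhaustive search detects a clique of fixed size $k$ in an $n$-vertex graph by a monotone circuit
with $O(n^k)$ gates. Alon and Boppana (1987) proved that $\Omega(n^k/\log^k n)$ AND gates are necessary.
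We show that the logarithms cannot be removed from their bound.
First, for every $k\ge 6$ the number of AND gates needed to detect a $k$-clique is
$n^k/(\log n)^{\Theta(k)}$, and so is the total number of gates when the fan-in is unbounded.
Next, we separate $k$-cliques from $(k-1)$-colorable graphs, the problem to which the classical
lower bounds apply, using $n^k/(\log n)^{k-4-o(1)}$ gates of fan-in two in total.
Finally, we raise the lower bound to $\Omega(n^k/\log^{k-1} n)$ AND gates for every $k\ge3$.
Our circuits use ordered Ruzsa--Szemer\'edi graphs to branch on $M$ cases at an amortized
overhead of $O(\log M)$.
\end{abstract}

\section{Introduction}

Clique detection is the standard test problem of monotone circuit complexity.
The function $\Clique_{n,k}$ receives one bit for each pair of vertices of an $n$-vertex graph,
and it decides whether some $k$ vertices are pairwise adjacent. In this paper $k\ge3$ is a constant.
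Trying every set of $k$ vertices gives a monotone circuit with $O(n^k)$ gates.

Razborov \cite{Razborov85} introduced the method of approximations to show that monotone circuits cannot do
much better: they need $\Omega(n^k/\log^{2k}n)$ gates. Alon and Boppana \cite{AB87} improved this to
$\Omega(n^k/\log^k n)$, and their bound holds even if only the AND gates are counted.
Later work dealt with random inputs \cite{Rossman14} and with cliques whose size grows with $n$
\cite{CKR22,BM25}. For constant $k$, the bound of Alon and Boppana is still the one in use (see, e.g., \cite{CLSS26}),
and to our knowledge no monotone circuit with $o(n^k)$ AND gates has been known for any $k\ge 3$.

Outside of the monotone world, exhaustive search is easy to beat. Fast matrix multiplication saves a power of $n$
\cite{NP85}. Table lookups in the style of the Four Russians \cite{ADKF70} save a factor of
$\log^{k-1}n$ \cite{Vassilevska09}, which is curiously close to the gap left by Alon and Boppana.
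However, a table lookup needs to know where the edges are \emph{missing}, and a monotone circuit cannot test that.
For Boolean matrix multiplication this obstacle is fatal, as every monotone circuit needs all of the $n^3$ AND gates
of the schoolbook algorithm \cite{Paterson75,MG76}. It would be natural to expect the same for cliques, and to
blame the logarithms on the sunflower argument in the proof. This leads to our question:
Can the bound of Alon and Boppana be improved to $\Omega(n^k)$ AND gates?

We show that the answer is no for every $k\ge6$. In fact the power of the logarithm has to grow linearly with $k$.

\subsection{Monotone models}

We begin with the measure of Alon and Boppana, the number of AND gates of fan-in two.
A circuit with $s$ such gates can be rewritten with $3s+1$ gates of unbounded fan-in,
so an upper bound in this measure also bounds the total number of gates in the unbounded fan-in model.

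\begin{theorem}[Informal statement]\label{i-clique}
For every $k\ge6$, the number of AND gates needed by a monotone circuit for $\Clique_{n,k}$ is
$n^k/(\log n)^{\Theta(k)}$. The same is true of the number of all gates in a monotone circuit of unbounded fan-in.
\end{theorem}

The exponent of the logarithm in our construction is about $(k-5)/4$. One can say more about the inputs
that are used in \cite{Razborov85,AB87}. Those proofs only need the circuit to accept graphs with a $k$-clique and to
reject $(k-1)$-colorable graphs. We call such a circuit a \emph{separator}.
For separators we can count all gates of fan-in two, and we find the exponent up to an additive constant.

\begin{theorem}[Informal statement]\label{i-sep}
For every $k\ge5$ there is a separator with $n^k/(\log n)^{k-4-o(1)}$ gates of fan-in two.
For every $k\ge3$ there is a separator with $o(n^k)$ AND gates. In particular, triangles can be separated from
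bipartite graphs by $O(n^3/\log\log n)$ AND gates.
\end{theorem}

So the loss in the classical bounds comes mostly from the problem and not from its analysis.
One of the logarithms does come from the analysis, and we remove it.

\begin{theorem}[Informal statement]\label{i-lower}
For every $k\ge3$, each separator has $\Omega(n^k/\log^{k-1}n)$ AND gates.
In particular, triangle detection needs $\Omega(n^3/\log^2 n)$ AND gates.
\end{theorem}

Two questions are not settled here. Our circuit for the function $\Clique_{n,k}$ itself uses $n^{k+o(1)}$ OR gates of
fan-in two, and we do not know whether $o(n^k)$ gates of fan-in two suffice in total. Theorems~\ref{i-clique}
and~\ref{i-sep} show that for $k\ge 6$ a proof of the contrary would have to charge for OR gates, and it would have to use
negative inputs that are not $(k-1)$-colorable. We also do not know whether $\Clique_{n,k}$ has circuits
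with $o(n^k)$ AND gates for $k\in\{3,4,5\}$.

\subsection{Our techniques}

Consider a small piece of the input, which we call the \emph{pattern}. If the pattern were known in advance, we could
search many potential cliques at once by a cheap circuit $\Phi$. Suppose that different patterns
only change the way $\Phi$ is wired to the input. We can run a copy of $\Phi$ for each of the $M$ patterns and take the AND
of the answers, provided that a wrong guess can only err by accepting. This costs a factor of $M$, which is far too much.

To do better, we divide the potential cliques into \emph{classes}, and we let one copy of $\Phi$ serve many classes, each under
a different guess. Its inputs are the ORs of their inputs. The class with the right guess needs all the other classes to be silent.
We arrange this by giving each class its own order of guesses. Once a class has been found to contain no clique,
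that zero is used to switch off its wires.

The smallest example has classes $1,2$ and patterns $v,v'$. First run class $1$ with the guess $v'$, and class $2$ with
the guess $v$. Then let class $1$ with $v$ share a copy with class $2$ with $v'$. On a negative input with pattern $v$,
class $2$ is already switched off, so the shared copy clears class $1$. The case of $v'$ is symmetric.
We have used three copies instead of four.

In general we need to split a complete bipartite graph into a sequence of matchings, each of them induced among the edges that
have not been used yet. This is the ordered version, due to Behnezhad and Ghafari \cite{BG24}, of the graphs of Ruzsa and
Szemer\'edi \cite{RS78}. Our decomposition adapts the construction of Fischer et al.\ \cite{FLNRRS02}, which translates
a grid along nearly orthogonal directions; see also \cite{AMS12}. Induced matchings have been used before
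to avoid interference, in shared channels \cite{BLM93} and in coded caching \cite{MN14,STD17}.
What we add is that a monotone circuit can suppress the interference by using its own earlier answers.
The resulting overhead is $O(\log M)$ (Lemmas~\ref{l-schedule} and~\ref{l-branch}).
A pattern on $k-O(1)$ blocks of $p$ vertices has only $O(p)$ or $O(p^2)$ bits, while knowing it saves a factor of $p^{\Omega(k)}$.
We can afford patterns with about $\log n/\log\log n$ bits.

The lower bound follows the method of approximations in its fusion form \cite{Razborov89,Karchmer93}, with the usual
sunflower argument \cite{ER60,Razborov85,AB87}. The new step is to color the vertices one by one at random, and to
inspect the circuit at a random moment. A gate with many minimal implicants is about to become simpler, and this cannot happen too often.
Amortizing over time gains a factor of $\log n$.

\section{Notation and preliminaries}

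We write $[n]=\{1,\dots,n\}$. The constants hidden in $O(\cdot)$ and $\Omega(\cdot)$ may depend on $k$, and $n$ is
large enough in terms of $k$. The constants in the exponent $\Theta(k)$ of Theorem~\ref{i-clique} are absolute.

\subsection{Graphs}

A graph on $[n]$ is identified with its vector $x$ of edge variables $x_{uu'}$.
For $T\subseteq[n]$, the graph $K_T$ consists of all the edges inside $T$.
A \emph{coloring} is any map from the vertices to $[k-1]$.
For a coloring $\chi$, the graph $G_\chi$ joins every two vertices of different colors.

\subsection{Model}

\noindent{\bf Circuit.}
A \emph{circuit} is a directed acyclic graph whose sources are variables or constants, and whose other nodes are AND gates and
OR gates. Thus all our circuits are monotone. Gates have fan-in two unless we say otherwise. An empty OR is the constant $0$.

\smallskip
\noindent{\bf Cost.}
By $\ands(C)$ and $\ors(C)$ we denote the numbers of AND gates and of OR gates in a circuit $C$. Their sum is the \emph{size} of $C$.

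\smallskip
\noindent{\bf Separator.}
A \emph{separator} is a circuit that accepts every graph on $[n]$ with a $k$-clique and rejects every $(k-1)$-colorable graph on $[n]$.
Every circuit for $\Clique_{n,k}$ is a separator.

\begin{proposition}\label{p-fanin}
A circuit with $s$ AND gates is equivalent to a circuit of unbounded fan-in with at most $3s+1$ gates.
\end{proposition}

Indeed, the output and each of the $2s$ inputs of AND gates is an OR of sources and of earlier AND gates.

\subsection{Schedules}

Let $\Lambda$ be a finite set of \emph{classes} and $P$ a finite set of \emph{patterns}.
An \emph{$(R,K)$-schedule} is a partition of $\Lambda\times P$ into \emph{batches}, together with an assignment of
the batches to \emph{rounds} $1,\dots,R$, that has the two properties below.
We write $\round(\lambda,v)$ for the round of the batch that contains $(\lambda,v)$.
\begin{enumerate}
\item Each round has at most $K|\Lambda|$ batches.
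\item If $(\lambda,v)$ and $(\lambda',v')$ are distinct members of one batch, then $\round(\lambda',v)<\round(\lambda,v)$.
\end{enumerate}

\begin{lemma}\label{l-schedule}
Let $m,q\ge1$ be integers and let $|P|\le e^{m/100}$. Then there is an $(8q+1,\,e^{m/q})$-schedule with $|\Lambda|=q^m$.
\end{lemma}

\begin{proof}
For each $v\in P$ pick $w_v\in\{0,1\}^m$ uniformly and independently. For $v\ne v'$, the inner product
$\langle w_v-w_{v'},w_v\rangle$ counts the coordinates where $w_v$ is $1$ and $w_{v'}$ is $0$. It is binomial with
mean $m/4$, so by Hoeffding's inequality it is below $m/8$ with probability at most $e^{-m/32}$.
As $|P|^2e^{-m/32}<1$, we can fix the vectors so that
\[
\langle w_v-w_{v'},w_v\rangle\ge m/8\qquad\text{for all } v\ne v'.
\]
Let $\Lambda=[q]^m$ and define
\[
\round(\lambda,v)=8q+1-\left\lfloor 8\langle\lambda,w_v\rangle/m\right\rfloor\in[8q+1].
\]
Two pairs belong to the same batch if they have the same round and the same sum $\lambda+w_v$.
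This sum lies in $[q+1]^m$, so a round has at most $(q+1)^m\le e^{m/q}q^m$ batches.

Let $(\lambda,v)$ and $(\lambda',v')$ be distinct members of a batch. Then $\lambda'=\lambda+w_v-w_{v'}$, and in particular $v\ne v'$.
Hence $\langle\lambda',w_v\rangle\ge\langle\lambda,w_v\rangle+m/8$, which gives $\round(\lambda',v)\le\round(\lambda,v)-1$.
\end{proof}

\subsection{Monotone branching}

All our circuits come from the next lemma. Fix an $(R,K)$-schedule for $\Lambda$ and $P$, and a circuit $\Phi$, called the \emph{core}.
For each class $\lambda$, let $\cL_\lambda$ be a list of at most $h$ monotone functions of $x$ that have already been computed.
For each pair $(\lambda,v)$, a \emph{wiring} $z^{\lambda,v}$ assigns to every input of $\Phi$ an OR of some members of $\cL_\lambda$.
We assume that the ORs of one wiring have at most $w$ terms in total.

\begin{lemma}\label{l-branch}
Let $\cN$ and $\cY_\lambda$, for $\lambda\in\Lambda$, be sets of inputs such that:
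\begin{enumerate}
\item[(i)] For all $\lambda\in\Lambda$, $x\in\cY_\lambda$ and $v\in P$, we have $\Phi(z^{\lambda,v}(x))=1$.
\item[(ii)] For each $x\in\cN$ there is $v\in P$ such that $\Phi(z^{\lambda,v}(x))=0$ for all $\lambda\in\Lambda$.
\end{enumerate}
Then there is a circuit that accepts $\bigcup_\lambda\cY_\lambda$ and rejects $\cN$. Apart from the gates that compute the lists,
it has at most
\[
|\Lambda|\bigl(Rh+RK\,\ands(\Phi)+|P|\bigr)\ \text{AND gates}\quad\text{and}\quad
|\Lambda|\bigl(|P|w+RK\,\ors(\Phi)+1\bigr)\ \text{OR gates}.
\]
\end{lemma}

\begin{proof}
For each class $\lambda$ we compute \emph{masks} $\mu_{\lambda,0},\dots,\mu_{\lambda,R}$, starting with $\mu_{\lambda,0}=1$.
Round $\tau$ consists of three steps.
\begin{enumerate}
\item {\bf (Masking.)} For each $\lambda$ and each $f\in\cL_\lambda$, compute $\mu_{\lambda,\tau-1}\wedge f$.
\item {\bf (Sharing.)} For each batch $M$ of round $\tau$, use one copy of the core to compute
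\[
o_M=\Phi(z^M),\qquad\text{where}\qquad z^M=\bigvee_{(\lambda,v)\in M}\bigl(\mu_{\lambda,\tau-1}\wedge z^{\lambda,v}\bigr).
\]
The operations in $z^M$ act on each coordinate. By distributivity, every coordinate of $z^M$ is an OR of functions from the first step.
\item {\bf (Updating.)} Let $\mu_{\lambda,\tau}$ be the AND of $\mu_{\lambda,\tau-1}$ and of $o_M$ for all batches $M$ of round $\tau$ that
contain a pair of class $\lambda$.
\end{enumerate}
The output is $\bigvee_\lambda\mu_{\lambda,R}$.
The first step takes at most $Rh|\Lambda|$ AND gates over all rounds, and there are at most $RK|\Lambda|$ copies of $\Phi$.
Each pair $(\lambda,v)$ lies in one batch, so it accounts for at most $w$ OR gates in the second step and one AND gate in the third.
This gives the stated counts.

Let $x\in\cY_\lambda$, and assume that $\mu_{\lambda,\tau-1}(x)=1$. If a batch $M$ of round $\tau$ contains $(\lambda,v)$, then
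$z^M(x)\ge z^{\lambda,v}(x)$, so $o_M(x)=1$ by (i) and by the monotonicity of $\Phi$. Hence $\mu_{\lambda,\tau}(x)=1$.
By induction, $x$ is accepted.

Let $x\in\cN$, and let $v$ be given by (ii). We claim that $\mu_{\lambda,\tau}(x)=0$ whenever $\tau\ge\round(\lambda,v)$.
We use induction on $\round(\lambda,v)$. Masks only decrease, so it suffices to consider $\tau=\round(\lambda,v)$.
Let $M$ be the batch of $(\lambda,v)$. Every other member $(\lambda',v')$ of $M$ satisfies $\round(\lambda',v)\le\tau-1$,
and thus $\mu_{\lambda',\tau-1}(x)=0$. Therefore $z^M(x)\le z^{\lambda,v}(x)$. By (ii) we get $o_M(x)=0$, and the claim follows.
All the final masks are zero, so $x$ is rejected.
\end{proof}

\subsection{Cells and classes}\label{s-cells}

The constructions in the next two sections share the following setup.
Take $k$ disjoint copies $V_1,\dots,V_k$ of $[n]$. For $u,u'$ in different parts, let $x_{uu'}$ be the edge variable of the corresponding
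vertices of $[n]$, or $0$ if $u$ and $u'$ are copies of the same vertex. The input has a $k$-clique if and only if this
$k$-partite graph has one. A proper coloring of the input gives a proper coloring of the $k$-partite graph.
We work with the $k$-partite graph. Put
\[
m=\left\lfloor\frac{\ln n}{2\ln\ln n}\right\rfloor .
\]
We always apply Lemma~\ref{l-schedule} with this $m$ and with some $q\le m$, so that $|\Lambda|\le m^m\le\sqrt n$ and $|P|=n^{o(1)}$.
Let $N=\lceil n/|\Lambda|\rceil$. After adding isolated vertices to $V_k$, we split it into sets
$D_\lambda=\{d_{\lambda,1},\dots,d_{\lambda,N}\}$, one for each class. Observe that
\begin{equation}\label{e-par}
|\Lambda|N\le2n,\qquad |P|\le N,\qquad m^2\le N .
\end{equation}

Some of the parts $V_1,\dots,V_{k-1}$ will be divided into \emph{blocks}. To divide a part into blocks of size $p$ means to split it
into $\lceil n/p\rceil$ sets of at most $p$ vertices. A \emph{cell} is a choice of one block in each divided part. A $k$-clique
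\emph{lies in} the cell if its vertices from the divided parts belong to the chosen blocks. Every $k$-clique lies in some cell.
We apply Lemma~\ref{l-branch} to each cell separately, and we take the OR of the resulting circuits.
For a given cell, $\cY_\lambda$ is always the set of inputs with a $k$-clique that lies in the cell and has its last vertex in $D_\lambda$.

\section{Circuits for cliques}

This section proves the upper bound of Theorem~\ref{i-clique}. Let
\[
e_k=\frac{\lfloor (k-1)^2/4\rfloor}{k-1}-1 .
\]
Thus $e_6=1/5$, $e_7=1/2$, and $e_k\ge (k-5)/4-1/20$ for all $k\ge6$.

\begin{theorem}\label{t-clique}
For every $k\ge6$, the function $\Clique_{n,k}$ has a monotone circuit with
\[
O\left(n^k\left(\frac{\log\log n}{\log n}\right)^{e_k}\right)
\]
AND gates and with $n^{k+o(1)}$ OR gates. The same bound as for the AND gates holds for the total number of gates of unbounded fan-in.
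\end{theorem}

We cut the first $k-1$ vertices of a clique into two halves. The pattern is the bipartite graph between the blocks of the two halves.
When it is known, all the second halves that fit a given first half can be collected by OR gates.
This gives the familiar square-root saving in AND gates (cf.\ \cite{Nechiporuk62}).

\begin{proof}
Let $a=\lfloor(k-1)/2\rfloor$, $b=\lceil(k-1)/2\rceil$ and $\theta=ab/(a+b)=e_k+1$. Set
\[
p=\left\lfloor\left(\frac{m}{100ab}\right)^{b/(a+b)}\right\rfloor,\qquad
p'=\left\lfloor\left(\frac{m}{100ab}\right)^{a/(a+b)}\right\rfloor .
\]
Both $p^a$ and $(p')^b$ are $\Theta(m^\theta)$. Divide $V_1,\dots,V_a$ into blocks of size $p$, and $V_{a+1},\dots,V_{k-1}$ into blocks of size $p'$.
There are $O(n^{k-1}/m^{2\theta})$ cells. Fix a cell $(A_1,\dots,A_a,B_1,\dots,B_b)$ and write
\[
A=\bigcup_iA_i,\qquad B=\bigcup_iB_i,\qquad \cA=\prod_iA_i,\qquad \cB=\prod_iB_i .
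\]
We treat a tuple in $\cA$ or $\cB$ also as a set of vertices. Let $\cN$ be the set of inputs without a $k$-clique.

\smallskip
\noindent{\bf Patterns.} A pattern is a subset $v\subseteq A\times B$. There are at most $2^{abpp'}\le e^{m/100}$ patterns.
Lemma~\ref{l-schedule} with $q=m$ gives a schedule with $R=O(m)$ and $K=e$.

\smallskip
\noindent{\bf Lists.} For $\gamma\in\cA\cup\cB$ and $d\in V_k$, let $\kappa(\gamma,d)$ be the AND of all edge variables within
$\gamma\cup\{d\}$. Computing all these functions takes $O(nm^\theta)$ AND gates. The list $\cL_\lambda$ consists of the functions $\kappa(\gamma,d)$
with $d\in D_\lambda$, and of the variables $x_{uu'}$ with $(u,u')\in A\times B$. So $h=O(Nm^\theta)$.

\smallskip
\noindent{\bf Core.} The core is
\[
\Phi=z_0\vee\bigvee_{j\in[N]}\ \bigvee_{\alpha\in\cA}\bigl(y_{j,\alpha}\wedge y'_{j,\alpha}\bigr),
\]
which has $O(Nm^\theta)$ gates. The wiring for $(\lambda,v)$ is
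\[
z_0=\bigvee_{(u,u')\in(A\times B)\setminus v}x_{uu'},\qquad
y_{j,\alpha}=\kappa(\alpha,d_{\lambda,j}),\qquad
y'_{j,\alpha}=\bigvee_{\beta\in\cB:\ \alpha\times\beta\subseteq v}\kappa(\beta,d_{\lambda,j}),
\]
so $w=O(Nm^{2\theta})$.

\smallskip
We check the conditions of Lemma~\ref{l-branch}. For (i), let $\alpha\cup\beta\cup\{d_{\lambda,j}\}$ be a clique in $x$, and let $v$ be any pattern.
If $\alpha\times\beta\not\subseteq v$ then $z_0=1$. Otherwise $y_{j,\alpha}=y'_{j,\alpha}=1$.
For (ii), let $x\in\cN$, and let $v$ be the set of edges of $x$ between $A$ and $B$. Then $z_0=0$. If $y_{j,\alpha}=y'_{j,\alpha}=1$ for
some $\lambda,j,\alpha$, then there is $\beta$ such that $\alpha\cup\{d_{\lambda,j}\}$ and $\beta\cup\{d_{\lambda,j}\}$ are cliques
and all the edges of $\alpha\times\beta$ are present. This would be a $k$-clique, so the core outputs $0$.

By Lemma~\ref{l-branch} and \eqref{e-par}, the cell needs
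$O\bigl(|\Lambda|(m\cdot Nm^\theta+|P|)\bigr)=O(nm^{\theta+1})$ AND gates and $n^{1+o(1)}$ OR gates.
The OR over all cells computes $\Clique_{n,k}$, and it has $O(n^k/m^{\theta-1})$ AND gates.
The last sentence of the theorem follows from Proposition~\ref{p-fanin}.
\end{proof}

\section{Circuits for cliques versus colorings}

Here we prove the precise form of Theorem~\ref{i-sep}:

\begin{theorem}\label{t-sep}
For all large enough $n$ the following hold.
\begin{enumerate}
\item[(a)] For every $k\ge3$ there is a separator with $O\bigl(n^k(\log\log n)^{k-4}/(\log n)^{k-3}\bigr)$ AND gates.
\item[(b)] For every $k\ge5$ there is a separator of size $O\bigl(n^k(\log\log n/\log n)^{k-4}\bigr)$.
\end{enumerate}
\end{theorem}

In both parts $\cN$ is the set of $(k-1)$-colorable inputs, and the blocks have size $p=\lfloor m/(100k\ln k)\rfloor$.
For a cell $(A_1,\dots,A_s)$ with $s\le k-1$, a pattern $v$ is a coloring of $A=A_1\cup\dots\cup A_s$. There are at most
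$k^{kp}\le e^{m/100}$ patterns. Define
\[
\mathrm{clash}_v=\bigvee_{\substack{u,u'\in A\text{ in different blocks}\\ v(u)=v(u')}}x_{uu'},
\qquad\qquad
\mathrm{adj}_v(u,i,c)=\bigvee_{u'\in A_i:\ v(u')=c}x_{uu'},
\]
where in the second formula $u$ is a vertex of an undivided part, $i\in[s]$ and $c\in[k-1]$. We use two facts that are immediate from these definitions.
\begin{enumerate}
\item[(F1)] Let $x$ have a $k$-clique that lies in the cell, and let $v$ be any pattern. Then either $\mathrm{clash}_v=1$, or the clique
vertices in $A_1,\dots,A_s$ receive distinct colors $\sigma(1),\dots,\sigma(s)$ under $v$. In the latter case $\mathrm{adj}_v(u,i,\sigma(i))=1$ for all
$i\in[s]$ and all the remaining vertices $u$ of the clique.
\item[(F2)] Let $\chi$ be a proper coloring of $x$, and let $v$ be its restriction to $A$. Then $\mathrm{clash}_v=0$, and
$\mathrm{adj}_v(u,i,\chi(u))=0$ for all $u$ and $i$.
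\end{enumerate}

\subsection{The number of AND gates}

Masking is more expensive than the core in this construction. We therefore use fewer rounds with more batches in each.

\begin{proof}[Proof of Theorem~\ref{t-sep}(a)]
Divide $V_1,\dots,V_{k-1}$ into blocks, and fix a cell. Use Lemma~\ref{l-schedule} with $q=\lceil m/\ln p\rceil$.
Then $R=O(p/\log p)$ and $K\le p$. The list $\cL_\lambda$ consists of the edge variables inside $A$ and between $A$ and $D_\lambda$,
so $h=O(pN)$. The core is
\[
\Phi=z_0\vee\bigvee_{j\in[N]}\ \bigvee_{\sigma}\ \bigwedge_{i\in[k-1]}y_{j,i,\sigma(i)},
\]
where $\sigma$ ranges over the permutations of $[k-1]$. Thus $\ands(\Phi)=O(N)$. The wiring for $(\lambda,v)$ is
$z_0=\mathrm{clash}_v$ and $y_{j,i,c}=\mathrm{adj}_v(d_{\lambda,j},i,c)$.

Condition (i) of Lemma~\ref{l-branch} follows from (F1). For (ii), take $\chi$ and $v$ as in (F2). For every $\lambda$, $j$ and $\sigma$
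there is an $i$ with $\sigma(i)=\chi(d_{\lambda,j})$, and for this $i$ we have $y_{j,i,\sigma(i)}=0$.

The cell needs $O\bigl(|\Lambda|(RpN+|P|)\bigr)=O(np^2/\log p)$ AND gates, and there are $O((n/p)^{k-1})$ cells.
The total is $O\bigl(n^k/(p^{k-3}\log p)\bigr)$, where $p=\Theta(\log n/\log\log n)$.
\end{proof}

\subsection{The number of all gates}

Now the wiring has to be paid for. We make it negligible by leaving three parts undivided. The core then
looks for triangles, and so it is much larger than its number of inputs.

\begin{proof}[Proof of Theorem~\ref{t-sep}(b)]
Divide $V_1,\dots,V_{k-3}$ into blocks, and fix a cell. Use Lemma~\ref{l-schedule} with $q=m$, so that $R=O(m)$ and $K=e$.
The list $\cL_\lambda$ consists of all the edge variables, so $h=O(n^2)$.
Let $U$ be the disjoint union of the three parts $V_{k-2}$, $V_{k-1}$ and $[N]$. For $u\in U$, put $u^\lambda=d_{\lambda,u}$ if $u\in[N]$,
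and $u^\lambda=u$ otherwise. The core is
\[
\Phi=z_0\vee\bigvee_{\sigma}\ \bigvee_{(u_1,u_2,u_3)}
\Bigl(\xi_{u_1u_2}\wedge\xi_{u_1u_3}\wedge\xi_{u_2u_3}\wedge\bigwedge_{l\in[3]}\ \bigwedge_{i\in[k-3]}y_{u_l,i,\sigma(i)}\Bigr),
\]
where $\sigma$ ranges over the injections from $[k-3]$ to $[k-1]$, and $(u_1,u_2,u_3)$ ranges over $V_{k-2}\times V_{k-1}\times[N]$.
Its size is $O(n^2N)$. The wiring for $(\lambda,v)$ is
\[
z_0=\mathrm{clash}_v,\qquad \xi_{u_1u_2}=x_{u_1^\lambda u_2^\lambda},\qquad y_{u,i,c}=\mathrm{adj}_v(u^\lambda,i,c),
\]
and likewise for $\xi_{u_1u_3}$ and $\xi_{u_2u_3}$. Hence $w=O(n^2)$.

Condition (i) again follows from (F1). For (ii), take $\chi$ and $v$ as in (F2), and suppose that the term of $\sigma$ and $(u_1,u_2,u_3)$
equals $1$ for some $\lambda$. Then $u_1^\lambda,u_2^\lambda,u_3^\lambda$ form a triangle, and by (F2) none of them has a color in the image of $\sigma$.
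Only two colors remain for the triangle, which contradicts the fact that $\chi$ is proper.

By Lemma~\ref{l-branch} and \eqref{e-par}, the circuit for the cell has size
\[
O\bigl(|\Lambda|\,(mn^2+mn^2N+|P|n^2)\bigr)=O(mn^3).
\]
There are $O((n/p)^{k-3})$ cells and $p=\Theta(m)$, so the total size is $O(n^k/m^{k-4})$.
\end{proof}

\section{The lower bound}

The goal of this section is the following theorem. It implies Theorem~\ref{i-lower}, and together with Theorem~\ref{t-clique}
it gives Theorem~\ref{i-clique}.

\begin{theorem}\label{t-lower}
Let $k\ge3$. Every separator of fan-in two has $\Omega(n^k/\log^{k-1}n)$ AND gates.
Every separator of unbounded fan-in has $\Omega(n^k/\log^kn)$ gates.
\end{theorem}

Only the first statement needs a new idea. It is well known that approximation arguments tolerate unbounded fan-in
(see \cite{Jukna99}), and we include the second statement because it comes out of the same proof.

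We outline the proof first. We discard a few colorings so that every node has only $O(\log^jn)$ minimal implicants on $j$ vertices.
Each set of $k$ vertices can be charged to an AND gate, and it is then a union of domains of minimal implicants of the inputs of that gate.
This would give the bound $\Omega(n^k/\log^k n)$. To improve it, we fix the colors of random vertices one after another.
A minimal implicant soon has one of its vertices fixed to the matching color, and then a smaller implicant is created.
We show that few small implicants are created over the whole process. So at a typical moment
there are only $O(\log^{j-1}n)$ minimal implicants on $j$ vertices.

Fix a separator $C$ of any fan-in, and a set $\cG$ of at most $3n^k$ nodes that contains every input of every AND gate.
For a node $g$ and a coloring $\chi$ of $[n]$, we write $g(\chi)$ for the value of $g$ on $G_\chi$. Let
\[
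\eta=(k-1)^{-(k-1)},\qquad \delta=n^{-3k},\qquad n'=\lfloor n/2\rfloor .
\]

\subsection{Restrictions and implicants}

At time $0$ all vertices are \emph{free}. In each of the steps $t=1,\dots,n'$ we choose a uniformly random free vertex and fix it
to a uniformly random color. Let $F_t$ be the set of vertices that are free after step $t$. Let $Q_t$ be the set of colorings
that agree with the first $t$ steps, and let $\nu_t$ be the uniform measure on $Q_t$.
A \emph{term} at time $t$ is a coloring $\rho$ of a set $\dom(\rho)\subseteq F_t$ of at most $k-1$ vertices.
We view terms and colorings as sets of (vertex, color) pairs. In particular, $|\rho|=|\dom(\rho)|$.

We define sets $\Omega_t\subseteq Q_t$ for $t=0,\dots,n'$. Start from $\Omega=Q_0$ if $t=0$, and from $\Omega=\Omega_{t-1}\cap Q_t$ otherwise.
As long as there are a node $g\in\cG$ and a term $\rho$ at time $t$ for which the set
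\[
\{\chi\in\Omega;\ \chi\supseteq\rho,\ g(\chi)=0\}
\]
is nonempty and has $\nu_t$-measure less than $\delta$, delete this set from $\Omega$. We always take the first such pair in some fixed order.
The set that remains is $\Omega_t$. We say that time $t$ is \emph{good} if $\nu_t(\Omega_t)>1-\eta$.

\begin{lemma}\label{l-good}
Time $0$ is good. Each time $t\le n'$ is good with probability at least $1/2$.
\end{lemma}

\begin{proof}
There are at most $(kn)^{k-1}$ terms, and each pair $(g,\rho)$ is used at most once at a given time.
So the measure deleted at that time is at most $3n^k(kn)^{k-1}\delta=O(n^{-k-1})$. This settles time $0$.
Given the first $t-1$ steps, the expectation of $\nu_t(\Omega_{t-1}\cap Q_t)$ is $\nu_{t-1}(\Omega_{t-1})$.
Hence $\E[1-\nu_t(\Omega_t)]=O(n^{-k})$, and Markov's inequality applies.
\end{proof}

A term $\rho$ at time $t$ is an \emph{implicant} of $g$ at time $t$ if $g(\chi)=1$ for all $\chi\in\Omega_t$ with $\chi\supseteq\rho$.
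It is \emph{minimal} if none of its proper subsets is an implicant. Since $\Omega_{t+1}\subseteq\Omega_t$,
an implicant remains an implicant for as long as its vertices are free. Set
\[
\ell=\lceil 3k\eta^{-1}\ln n\rceil+1,\qquad L=k^2\ell=O(\log n).
\]

\begin{lemma}\label{l-sunflower}
Let $g\in\cG$, let $\rho$ be a term at time $t$, and let $|\rho|\le j\le k-1$. At most $L^{j-|\rho|}$ minimal implicants of $g$ at time $t$
have size $j$ and contain $\rho$.
\end{lemma}

\begin{proof}
We use induction on $j-|\rho|$, the case $j=|\rho|$ being trivial. Let $j>|\rho|$. Among the implicants in question, take a maximal family
$\rho_1,\dots,\rho_s$ for which the sets $\dom(\rho_i\setminus\rho)$ are pairwise disjoint.

Suppose that $s\ge\ell$. A coloring $\chi\in\Omega_t$ with $\chi\supseteq\rho$ and $g(\chi)=0$ contains none of the terms $\rho_i\setminus\rho$.
Under $\nu_t$ these terms are contained in $\chi$ independently, each with probability at least $\eta$. So the set of such colorings has measure at most
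$(1-\eta)^\ell<\delta$. By the construction of $\Omega_t$, it is empty. Thus $\rho$ is an implicant, contrary to the minimality of $\rho_1$.

Hence $s<\ell$, and the sets $\dom(\rho_i\setminus\rho)$ cover fewer than $k\ell$ vertices. By maximality, each implicant in question
colors one of these vertices. So it contains $\rho\cup\{(u,c)\}$ for one of at most $L$ pairs $(u,c)$ with $u\notin\dom(\rho)$,
and the induction hypothesis finishes the proof.
\end{proof}

\subsection{The average number of implicants}

Let $I_j(g,t)$ be the number of minimal implicants of $g$ of size $j$ at time $t$. Lemma~\ref{l-sunflower} says that $I_j(g,t)\le L^j$.
The next lemma is where we gain the logarithm.

\begin{lemma}\label{l-average}
For every $g\in\cG$ and $1\le j\le k-1$,
\[
X_j:=\frac1n\sum_{t=0}^{n'-1}\E\,I_j(g,t)=O(L^{j-1}).
\]
\end{lemma}

\begin{proof}
All implicants in this proof are implicants of $g$. A term is \emph{born} at time $t$ if it is a minimal implicant at time $t$, and either $t=0$ or
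it was not a minimal implicant at time $t-1$. It \emph{dies} at time $t+1$ if it is a minimal implicant at time $t$ but not at time $t+1$.
Let $b_i$ be the expected number of births of terms of size $i$ at the times $0,\dots,n'$. The empty term is born at most once, so $b_0\le1$.

First we bound $X_j$ by births of smaller terms. Let $(u,c)$ be the pair chosen in step $t+1$, and let $\rho$ be a minimal implicant of size $j$
at time $t$ that contains $(u,c)$. Then $\rho\setminus\{(u,c)\}$ is an implicant at time $t+1$, so it contains a minimal implicant $\rho'$ of some size $i<j$.
Being a proper subset of $\rho$, the term $\rho'$ was not an implicant at time $t$. So it is born at time $t+1$.
Every $\rho$ that leads to this $\rho'$ contains $\rho'\cup\{(u,c)\}$, and by Lemma~\ref{l-sunflower} there are at most $L^{j-i-1}$ of them.
Given the first $t$ steps, each minimal implicant of size $j$ contains the chosen pair with probability at least $1/(kn)$.
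Taking expectations and summing over $t$, we obtain
\begin{equation}\label{e-X}
X_j\le k\sum_{i<j}L^{j-i-1}b_i .
\end{equation}

Next we bound $b_j$. The number of births of size $j$ is the number of deaths of size $j$ plus $I_j(g,n')\le L^j$.
A minimal implicant $\rho$ of size $j$ can die at time $t+1$ in two ways. One of its vertices may be fixed. This has conditional probability
$j/|F_t|\le 2k/n$, so the expected number of such deaths is at most $2kX_j$. Otherwise $\rho$ is still an implicant, and it contains a minimal implicant $\rho'$ of some size $i<j$.
As before, $\rho'$ is born at time $t+1$. By Lemma~\ref{l-sunflower} at time $t$, this birth is responsible for at most $L^{j-i}$ deaths. Therefore
\begin{equation}\label{e-b}
b_j\le L^j+2kX_j+\sum_{i<j}L^{j-i}b_i .
\end{equation}
Assume that $b_i=O(L^i)$ for all $i<j$. Then \eqref{e-X} gives $X_j=O(L^{j-1})$, and \eqref{e-b} gives $b_j=O(L^j)$. The lemma follows by induction.
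\end{proof}

\subsection{Critical sets}

In this subsection we fix a time $t$ and the outcome of the first $t$ steps. A set $S\subseteq F_t$ of at most $k-1$ vertices \emph{forces} a node $g$
if $g(\chi)=1$ for every $\chi\in\Omega_t$ that is injective on $S$. A set $T\subseteq F_t$ of $k$ vertices is \emph{critical} for an AND gate $g$ if
each input of $g$ is forced by some proper subset of $T$, while $g$ is forced by no proper subset of $T$.

\begin{lemma}\label{l-exists}
If time $t$ is good, then every set $T\subseteq F_t$ of $k$ vertices is critical for some AND gate.
\end{lemma}

\begin{proof}
Call a node \emph{bad} if it accepts $K_T$ and is forced by no proper subset of $T$.
For every $S\subsetneq T$, the colorings that are injective on $S$ have measure at least $\eta$, so one of them is in $\Omega_t$.
The output rejects all the graphs $G_\chi$, and hence it is bad.

Let $g$ be the first bad node in a topological order. It is not a source: the constant $1$ is forced by $\emptyset$, and a variable $x_{uu'}$ that accepts $K_T$ is forced by
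$\{u,u'\}\subsetneq T$. It is not an OR gate: one of its inputs would accept $K_T$, and a set forcing that input would force $g$.
So $g$ is an AND gate. All its inputs accept $K_T$ and none of them is bad, which means that $T$ is critical for $g$.
\end{proof}

\begin{lemma}\label{l-count}
Every AND gate $g$ has an input $f$ such that the number of sets critical for $g$ is
\[
O\Bigl(\sum_{j=1}^{k-1}I_j(f,t)\,L^{k-j}\Bigr).
\]
The hidden constant does not depend on the fan-in.
\end{lemma}

\begin{proof}
We may assume that $g$ has a critical set, so $\emptyset$ does not force $g$. For each set $U\subseteq F_t$ of at most $k-1$ vertices that does not force $g$,
fix an input $f_U$ of $g$ that is not forced by $U$. We prove the lemma for $f=f_\emptyset$.

Let $T$ be critical and let $U\subsetneq T$. We claim that $f_U$ has a minimal implicant whose domain is contained in $T$ but not in $U$.
Take $\chi\in\Omega_t$ that is injective on $U$ and has $f_U(\chi)=0$, and take a set $S\subsetneq T$ that forces $f_U$.
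As $|S|\le k-1$, the restriction of $\chi$ to $S\cap U$ extends to an injective coloring of $S$. This term is an implicant of $f_U$,
so it contains a minimal implicant $\rho$. If $\dom(\rho)\subseteq U$, then $\rho\subseteq\chi$, which contradicts $f_U(\chi)=0$. The claim is proved.

Thus $T$ can be built from $U=\emptyset$ in at most $k$ stages, each of which enlarges $U$ by the domain of a minimal implicant $\rho$ of $f_U$.
If the first stage adds $j\ge1$ vertices, it has at most $I_j(f,t)$ choices. Consider a later stage that adds $i$ vertices. There are at most $k^k$
choices for the restriction of $\rho$ to $U$, and then at most $L^i$ choices for $\rho$, by Lemma~\ref{l-sunflower}.
The later stages add $k-j$ vertices altogether, and there are $O(1)$ ways to distribute this number among them.
\end{proof}

\subsection{The main proof}

\begin{proof}[Proof of Theorem~\ref{t-lower}]
Let $C$ be a separator of fan-in two with $s$ AND gates. We may assume that $s\le n^k$. Let $\cG$ be the set of inputs of the AND gates.
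At least $n'$ vertices are free at all times. By Lemmas~\ref{l-exists} and~\ref{l-count}, at every good time $t$ we have
\[
\binom{n'}{k}\le O(1)\sum_{g}\ \sum_{f}\ \sum_{j=1}^{k-1}I_j(f,t)\,L^{k-j},
\]
where $g$ ranges over the AND gates and $f$ over the two inputs of $g$. The right-hand side is nonnegative at all other times.
Take expectations, and average over $t=0,\dots,n'-1$. Lemmas~\ref{l-good} and~\ref{l-average} give
\[
\frac12\binom{n'}{k}\le O(s)\sum_{j=1}^{k-1}L^{j-1}L^{k-j}=O(sL^{k-1}).
\]
Since $L=O(\log n)$, we conclude that $s=\Omega(n^k/\log^{k-1}n)$.

Now let $C$ have unbounded fan-in and $s\le n^k$ gates, and let $\cG$ be the set of all its nodes. Time $0$ is good, and $I_j(f,0)\le L^j$ for every node $f$.
Lemmas~\ref{l-exists} and~\ref{l-count} give $\binom nk=O(sL^k)$, and so $s=\Omega(n^k/\log^kn)$.
\end{proof}

\end{document}
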